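# A short proof of the sharp $L^p\to L^{p'}$ estimates for convolution operators with oscillatory kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikromov and Ikromova determined the critical order $k$ for the $L^p\to L^{p'}$ boundedness of the multiplier $e^{i\varphi(\xi)}a_k(\xi)$ on $\mathbb R^3$, near a point where $\{\varphi=1\}$ has a nonzero principal curvature. We prove their theorem using only one-dimensional stationary phase, van der Corput's lemma and Riesz–Thorin interpolation. The upper bound comes from the dyadic level sets of one derivative of a reduced phase. The lower bound comes from one family of rectangular bump functions. The proof also removes two hypotheses of the theorem: the restriction $m\ge3$ and the $R$-condition.

## 1. Introduction

### The theorem

Let $\varphi$ be real, smooth and positively homogeneous of degree one in a conic neighbourhood of $v=(0,0,1)$, with $\varphi(v)=1$. An *amplitude* is a function $a_k\in C^\infty(\mathbb R^3)$ that is supported in this neighbourhood and homogeneous of degree $-k$ for large $|\xi|$. Let $M_k$ be the operator with Fourier multiplier $e^{i\varphi}a_k$. For $1\le p\le2$, let $k_p(v)$ be the infimum of the $k>0$ for which there is a conic neighbourhood $\Gamma$ of $v$ such that $M_k:L^p\to L^{p'}$ is bounded for every $a_k$ supported in $\Gamma$.

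Assume that $\Sigma=\{\varphi=1\}$ has a nonzero principal curvature at $v$. After a linear change of variables, $\Sigma$ is locally a graph $\xi_3=1+\phi(\xi_1,\xi_2)$ with
$$\phi(0)=0,\qquad \nabla\phi(0)=0,\qquad \partial_1\partial_2\phi(0)=0,\qquad \partial_2^2\phi(0)\ne0 .$$
Define $\psi$ and $b_0$ near $0$ by
$$\psi(0)=0,\qquad \partial_2\phi(\tau,\psi(\tau))=0,\qquad b_0(\tau)=\phi(\tau,\psi(\tau)).$$
Equivalently, $\phi=b(\xi_1,\xi_2)(\xi_2-\psi(\xi_1))^2+b_0(\xi_1)$ with $b$ smooth and $b(0)\ne0$. Let $m,n\in\{2,3,\dots,\infty\}$ be the orders of vanishing at $0$ of $\psi$ and $b_0$, respectively. With $1/\infty=0$, put $\theta=\frac1p-\frac12$ and
$$
\kappa=\begin{cases}
\left(5-\frac2n\right)\theta, & 2m\ge n,\\[6pt]
\max\left\{\left(5-\frac1m\right)\theta,\ \left(6-\frac{2(m+1)}n\right)\theta-\frac12+\frac mn\right\}, & 2m<n .
\end{cases}
$$

**Theorem.** *There is a conic neighbourhood $\Gamma$ of $v$ such that the following hold for all $1\le p\le2$ and all amplitudes $a_k$ supported in $\Gamma$.*

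*(a) If $k>\kappa$, then $M_k:L^p\to L^{p'}$ is bounded.*

*(b) If $M_k:L^p\to L^{p'}$ is bounded and $a_k(\rho v)\ne0$ for large $\rho$, then $k\ge\kappa$.*

*In particular, $k_p(v)=\kappa$.*

Nothing is claimed about boundedness at $k=\kappa$.

### Previous results

Sugimoto [S] obtained upper bounds for $k_p(v)$ for analytic $\Sigma$, and gave examples for which they are sharp. Ikromov and Ikromova [II] proved that $k_p(v)=\kappa$ in two cases:

1. $2m\ge n$;
2. $2m<n$, provided that $m\ge3$ and that the *$R$-condition* holds, meaning that $b_0\equiv0$ if $n=\infty$.

In the second case their upper bound rests on an $L^{m+1}$ estimate for a two-parameter oscillatory integral. To prove it they split the parameter plane, rescale in two ways, examine the singularities of the rescaled phases, and apply a theorem of Akramova and Ikromov on Randol maximal functions [AI1]. The case $n=\infty$ needs a separate argument. Two propositions of Sugimoto then turn the estimates into operator bounds. The lower bounds use two different constructions.

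Akramov and Ikromov [AI2] later treated all surfaces with linearly adapted coordinates, which includes the first case. They also treated singularities of type $D$, again using Randol maximal functions and the $R$-condition. For the related Fourier restriction problem, stability under flat perturbations of certain model surfaces was recently proved by Li, Wang and Wang [LWW]. None of these results is used below.

### What is new

We bypass the $L^{m+1}$ estimate. We decompose the operator in the mixed variables $(\xi_1,x_2,\xi_3)$ according to the size of the $m$-th derivative of a reduced phase. Where this derivative has size $\sigma$, at frequency $\lambda$, van der Corput's lemma gains $(\lambda\sigma)^{-1/m}$ in the $L^1\to L^\infty$ norm. The same region has thickness $O(\sigma)$ in $x_2$, which gains $\sigma$ in the $L^2$ norm. The powers of $\sigma$ cancel at $p'=2m+2$, the only intermediate exponent needed.

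This argument does not distinguish $m=2$ from $m\ge3$, or a flat $b_0$ from $b_0\equiv0$. It therefore also covers the cases excluded in [II], for which the formula is, to my knowledge, new in this generality. All the lower bounds follow from one computation of a quadratic form.

Several ideas are borrowed. Stationary phase in the curved direction, the three interpolation exponents and the scales of the Knapp-type examples appear in [II], building on [S]. Playing $L^2$ bounds against $L^1\to L^\infty$ bounds on dyadic pieces is Tomas's method [T]. Decomposition by the size of a derivative of the phase is familiar from degenerate oscillatory integral operators; see [PS]. Controlling level sets by piecewise Taylor approximation goes back to Yomdin [Y].

### Tools

As in [II], the Fourier transform has kernel $e^{ix\cdot\xi}$. Besides Plancherel's theorem and Riesz–Thorin interpolation, we use two textbook facts. In both, $F$ and $B$ are smooth on a compact interval $I$, and $F$ is real.

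**Van der Corput's lemma** [St, Ch. VIII, §1.2]. If $l\ge2$ and $|F^{(l)}|\ge\omega>0$ on $I$, then
$$\Big|\int_I e^{iF}B\Big|\le C_l\,\omega^{-1/l}\big(\|B\|_\infty+\|B'\|_1\big).$$

**Stationary phase** [H, Theorem 7.7.5]. Suppose that $\pm F''\ge c>0$ on $I$, that $F'(y_0)=0$ at an interior point $y_0$, and that $B$ is supported in a fixed compact subset of the interior of $I$. Then for $\omega\ge1$,
$$\int_I e^{i\omega F}B=e^{\pm i\pi/4}\Big(\frac{2\pi}{\omega|F''(y_0)|}\Big)^{1/2}e^{i\omega F(y_0)}B(y_0)+O(\omega^{-3/2}),$$
uniformly for $F$ and $B$ in bounded subsets of $C^\infty(I)$.

## 2. The reduced phase

We use the coordinates $\xi=\rho(t,y,1)$, in which $d\xi=\rho^2\,dt\,dy\,d\rho$ and
$$\varphi(\xi)-\xi_3=\rho f(t,y),\qquad f(t,y):=\varphi(t,y,1)-1 .$$
The multiplier $e^{-i\xi_3}$ is a translation. We may therefore replace $M_k$ by the operator $M$ with multiplier $e^{i\rho f(t,y)}a_k(\xi)$.

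Differentiating $\varphi(\xi_1,\xi_2,1+\phi)=1$ gives
$$\partial_2\varphi+\partial_3\varphi\,\partial_2\phi=0\quad\text{on }\Sigma. \tag{1}$$
By Euler's identity $\partial_3\varphi(v)=1$. Hence $f_y(0)=0$, and a second differentiation gives $f_{yy}(0)=-\partial_2^2\phi(0)\neq0$. For small $(t,s)$, let $y=Y(t,s)$ be the solution near $0$ of $f_y(t,y)=s$, and put
$$h(t,s)=f(t,Y(t,s))-sY(t,s),\qquad\text{so that}\qquad \partial_sh=-Y .$$

By (1), $\partial_2\varphi$ vanishes at the points $(\tau,\psi(\tau),1+b_0(\tau))$ of $\Sigma$. Homogeneity then gives, for $t=\tau/(1+b_0(\tau))$,
$$Y(t,0)=\frac{\psi(\tau)}{1+b_0(\tau)},\qquad h(t,0)=-\frac{b_0(\tau)}{1+b_0(\tau)} .$$
Since $\tau\mapsto t$ is a local diffeomorphism fixing $0$,
$$Y(t,0)\text{ vanishes to order }m\quad\text{and}\quad h(t,0)\text{ vanishes to order }n\quad\text{at }t=0. \tag{2}$$

Fix $r_0>0$ such that $f_{yy}\ne0$ on $[-r_0,r_0]^2$. By (2) we can choose $c>0$ and a square $Q=[-r,r]^2$, with $r<r_0$, on which $Y$ is smooth, $|Y|<r_0$, and
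$$|\partial_t^nh|\ge c\ \text{ if }n<\infty,\qquad\qquad |\partial_s\partial_t^mh|\ge c\ \text{ if }m<\infty. \tag{3}$$
Finally, choose $0<r_1<r$ such that $|f_y|\le r/2$ on $[-r_1,r_1]^2$, and set
$$\Gamma=\{\rho(t,y,1):\ \rho>0,\ |t|<r_1,\ |y|<r_1\}.$$

## 3. The upper bound

A dyadic partition of unity in $\xi_3$ gives
$$M=M^0+\sum_\lambda\lambda^{-k}T_\lambda ,$$
where $\lambda$ runs over the large powers of $2$. The multiplier of $M^0$ is bounded and compactly supported, so $M^0$ maps $L^p$ to $L^{p'}$. The multiplier of $T_\lambda$ is
$$\mu(\xi)=e^{i\rho f(t,y)}a(\xi/\lambda),$$
for a fixed $a\in C_c^\infty(\Gamma\cap\{\frac12<\xi_3<2\})$.

**Proposition.** *We have*
$$\|T_\lambda\|_{2\to2}\lesssim1,\qquad \|T_\lambda\|_{1\to\infty}\lesssim\lambda^{\frac52-\frac1n}. \tag{4}$$
*If $m<\infty$ and $p_0'=2m+2$, then for every $\varepsilon>0$,*
$$\|T_\lambda\|_{p_0\to p_0'}\lesssim_\varepsilon\lambda^{\frac{5m-1}{2m+2}+\varepsilon}. \tag{5}$$

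The Proposition implies part (a) of the Theorem. Indeed, its three estimates correspond to the following pairs ($\theta$, exponent of $\lambda$):
$$P_0=(0,0),\qquad P_1=\Big(\frac m{2m+2},\frac{5m-1}{2m+2}\Big),\qquad P_2=\Big(\frac12,\frac52-\frac1n\Big).$$
If $2m\ge n$, the graph of $\kappa$ is the segment $P_0P_2$. If $2m<n$, the two lines in the definition of $\kappa$ are $P_0P_1$ and $P_1P_2$. In either case Riesz–Thorin gives $\|T_\lambda\|_{p\to p'}\lesssim_\varepsilon\lambda^{\kappa+\varepsilon}$, and the series converges when $k>\kappa$.

### Proof of the Proposition

The $L^2$ bound is Plancherel's theorem. We prove the other two bounds in three steps.

**Step 1: Fourier transform in $\xi_2$ only.** Put
$$W(t,s,\rho)=\frac1{2\pi}\int e^{-is\xi_2}\mu(\rho t,\xi_2,\rho)\,d\xi_2=\frac\rho{2\pi}\int e^{i\rho(f(t,y)-sy)}\,a\big(\tfrac\rho\lambda(t,y,1)\big)\,dy .$$
This function is supported in $|t|\le r$, $\lambda/2\le\rho\le2\lambda$.

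For $|s|\le r$ we apply stationary phase on $[-r_0,r_0]$, with critical point $Y(t,s)$. For $|s|>r$ we have $|f_y-s|\ge|s|/2$ on the support of the integrand, and two integrations by parts give $|W|\lesssim\lambda^{-1}s^{-2}$. Thus $W=W_0+R$, where
$$W_0=\lambda^{1/2}e^{i\rho h(t,s)}A(t,s,\rho)\,\mathbf 1_Q(t,s),\qquad |R|\lesssim\frac{\lambda^{-1/2}}{1+s^2}.$$
Here $A$ is a constant multiple of $(\rho/\lambda)^{1/2}|f_{yy}(t,Y)|^{-1/2}a\big(\frac\rho\lambda(t,Y,1)\big)$, so $|A|+|\partial_tA|\lesssim1$.

**Step 2: two bounds for an arbitrary piece.** Let $w(t,s,\rho)$ be a Borel function supported in $|t|\le r$, $\lambda/2\le\rho\le2\lambda$, with $(1+s^2)w$ bounded. Let $T[w]$ be the operator with multiplier
$$\int e^{is\xi_2}\,w(\xi_1/\xi_3,s,\xi_3)\,ds .$$
By Fourier inversion, $T[W]=T_\lambda$, and the convolution kernel of $T[w]$ is
$$(2\pi)^{-2}\iint e^{-i\rho(x_1t+x_3)}\,w(t,x_2,\rho)\,\rho\,dt\,d\rho .$$
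Taking the suprema of the multiplier and of the kernel gives
$$\|T[w]\|_{2\to2}\le\sup_{t,\rho}\int|w|\,ds,\qquad \|T[w]\|_{1\to\infty}\lesssim\lambda^2\sup_{s,\rho,z}\Big|\int e^{izt}w\,dt\Big|. \tag{6}$$
No smoothness of $w$ is needed here, so we may use sharp cutoffs.

For a Borel set $\Omega\subset Q$, write $T_\Omega=T[\mathbf 1_\Omega(t,s)W_0]$. Then $T_\lambda=T_Q+T[R]$, and (6) gives
$$\|T[R]\|_{2\to2}\lesssim\lambda^{-1/2},\qquad \|T[R]\|_{1\to\infty}\lesssim\lambda^{3/2}, \tag{7}$$
$$\|T_\Omega\|_{2\to2}\lesssim\lambda^{1/2}\sup_t\big|\{s:(t,s)\in\Omega\}\big|,\qquad \|T_\Omega\|_{1\to\infty}\lesssim\lambda^{5/2}. \tag{8}$$

Suppose in addition that $|\partial_t^lh|\ge\sigma>0$ on $\Omega$ for some $l\ge2$, and that each section $\{t:(t,s)\in\Omega\}$ is a union of at most $L$ disjoint intervals (possibly points). On each interval, apply van der Corput's lemma to the phase $\rho h(t,s)+zt$ in (6). This gives
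$$\|T_\Omega\|_{1\to\infty}\lesssim L\,\lambda^{5/2}(\lambda\sigma)^{-1/l}. \tag{9}$$

If $n<\infty$, then by (3) we may take $\Omega=Q$, $l=n$, $\sigma=c$ and $L=1$ in (9). If $n=\infty$, we use (8) instead. Together with (7), this proves (4).

**Step 3: level sets of $g=\partial_t^mh$.** To control the number of intervals in (9), we first approximate $g$. Fix an integer $N>1/\varepsilon$; constants may now depend on $N$. Partition $[-r,r]$ into $O(\lambda^{1/N})$ intervals of length at most $c_N\lambda^{-1/N}$. On each interval, replace $g(\cdot,s)$ by its Taylor polynomial of degree $N-1$ at the midpoint. If $c_N$ is small enough, this defines a Borel function $G$ on $Q$ with
$$|G-g|\le\lambda^{-1}.$$
Now partition $Q$ into the sets
$$\Omega_0=\{\lambda|G|<2\},\qquad \Omega_j=\{2^j\le\lambda|G|<2^{j+1}\}\quad(j\ge1).$$
Only $O(\log\lambda)$ of them are nonempty.

On $\Omega_j$ we have $|g|\le2^{j+2}/\lambda$. By (3), $|\partial_sg|\ge c$ on $Q$. So for each $t$ the set $\{s:(t,s)\in\Omega_j\}$ has measure $O(2^j/\lambda)$, and (8) gives
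$$\|T_{\Omega_j}\|_{2\to2}\lesssim\lambda^{-1/2}\,2^j. \tag{10}$$

For $j\ge1$ we also have $|g|\ge2^{j-1}/\lambda$ on $\Omega_j$. For each $s$, the function $G(\cdot,s)$ consists of $O(\lambda^{1/N})$ polynomial pieces of degree less than $N$. Hence $\{t:(t,s)\in\Omega_j\}$ is a union of $O(\lambda^{1/N})$ intervals, and (9) with $l=m$ gives
$$\|T_{\Omega_j}\|_{1\to\infty}\lesssim\lambda^{\frac52+\frac1N}\,2^{-j/m}. \tag{11}$$
By (8), this also holds for $j=0$.

Interpolate (10) and (11) with weights $\frac1{m+1}$ and $\frac m{m+1}$. The powers of $2^j$ cancel:
$$\|T_{\Omega_j}\|_{p_0\to p_0'}\lesssim\big(\lambda^{-\frac12}2^j\big)^{\frac1{m+1}}\big(\lambda^{\frac52+\frac1N}2^{-\frac jm}\big)^{\frac m{m+1}}\le\lambda^{\frac{5m-1}{2m+2}+\frac1N}.$$
By (7), $T[R]$ satisfies (10) and (11) with $j=0$, so it obeys the same bound. Summing the $O(\log\lambda)$ terms in $T_\lambda=T[R]+\sum_jT_{\Omega_j}$ proves (5). ∎

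## 4. The lower bound

Assume the hypotheses of part (b). For large $\rho$ we have $a_k(\xi)=\rho^{-k}\tilde a(t,y)$, with $\tilde a$ smooth and $\tilde a(0,0)\ne0$. Fix exponents
$$\alpha>\frac1n,\qquad 0<\beta<\min\Big\{\frac12,\ m\alpha\Big\}. \tag{12}$$
Take a real $\chi\in C_c^\infty\big((-\frac12,\frac12)\big)$ with $\chi(0)=1$. For large $\lambda$, define $u$ by
$$\hat u(\xi)=\chi(\lambda^{\alpha-1}\xi_1)\,\chi(\lambda^{\beta-1}\xi_2)\,\chi(\lambda^{-1}\xi_3-1).$$
By scaling, $\|u\|_p=C\lambda^{(3-\alpha-\beta)/p'}$. Since $2/p'=1-2\theta$, Hölder's inequality and the boundedness of $M$ give
$$|\langle Mu,u\rangle|\lesssim\|u\|_p^2\lesssim\lambda^{(3-\alpha-\beta)(1-2\theta)}. \tag{13}$$

On the other hand, by Plancherel's theorem $\langle Mu,u\rangle$ is a positive constant times
$$\iint\rho^{2-k}\,\chi(\lambda^{\alpha-1}\rho t)^2\,\chi(\lambda^{-1}\rho-1)^2\,J(t,\rho)\,dt\,d\rho, \tag{14}$$
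where
$$J(t,\rho)=\int e^{i\rho f(t,y)}\,\tilde a(t,y)\,\chi(\lambda^{\beta-1}\rho y)^2\,dy .$$
In (14) we have $\lambda/2\le\rho\le3\lambda/2$ and $|t|\le\lambda^{-\alpha}$. By (2) and (12), uniformly in this range,
$$\rho\,h(t,0)\to0\quad\text{and}\quad\lambda^\beta Y(t,0)\to0\qquad\text{as }\lambda\to\infty. \tag{15}$$
This includes the cases $n=\infty$ and $m=\infty$, since a flat function is $O(|t|^N)$ for every $N$.

Substitute $y=Y(t,0)+\lambda^{-\beta}z$. Then $f(t,y)=h(t,0)+\lambda^{-2\beta}F(z)$, where
$$F(0)=F'(0)=0,\qquad F''(z)=f_{yy}(t,y).$$
Therefore
$$J=\lambda^{-\beta}e^{i\rho h(t,0)}\int e^{i\rho\lambda^{-2\beta}F(z)}B(z)\,dz,\qquad B(z)=\tilde a(t,y)\,\chi\Big(\frac\rho\lambda\big(z+\lambda^\beta Y(t,0)\big)\Big)^2 .$$
For large $\lambda$, the functions $F$ and $B$ stay bounded in $C^\infty([-3,3])$, $|F''|$ is bounded below there, and $B$ is supported in $[-2,2]$. Moreover, $F''(0)\to f_{yy}(0,0)$ and $B(0)\to\tilde a(0,0)$. Apply stationary phase with the parameter $\rho\lambda^{-2\beta}$, which tends to infinity. With (15), this gives
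$$J(t,\rho)=\rho^{-1/2}\big(c_0+o(1)\big)$$
uniformly in $(t,\rho)$, for a constant $c_0\ne0$.

The other factors in (14) are nonnegative, so
$$|\langle Mu,u\rangle|\gtrsim\lambda^{\frac52-k-\alpha}.$$
Comparing this with (13), we obtain
$$k\ge2(3-\alpha-\beta)\,\theta+\beta-\frac12 \tag{16}$$
for every pair $(\alpha,\beta)$ satisfying (12). It remains to choose the pair.

* **Case $2m\ge n$.** Let $\alpha\downarrow\frac1n$ and $\beta\uparrow\frac12$. Then (16) gives $k\ge(5-\frac2n)\theta$.

* **Case $2m<n$.** Fix $\alpha\in(\frac1n,\frac1{2m})$ and let $\beta\uparrow m\alpha$. Then (16) gives
$$k\ge\big(6-2(m+1)\alpha\big)\theta-\frac12+m\alpha .$$
Letting $\alpha\to\frac1{2m}$ and $\alpha\to\frac1n$ gives the two terms in the definition of $\kappa$.

This proves part (b). Every conic neighbourhood of $v$ supports amplitudes of every order with $a_k(\rho v)\ne0$ for large $\rho$. Hence (a) and (b) together give $k_p(v)=\kappa$. ∎
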